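# Truthful online load balancing by ranks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Xu and Zhang proved that online makespan minimization on $m$ related machines has an $O(\log m)$-competitive mechanism that is truthful in expectation for both machines and jobs. We give a short, self-contained proof using a different mechanism, which keeps no estimate of the optimum. A job's assignment depends on the other jobs only through one integer: the number of jobs so far that are roughly as large or larger. This makes monotonicity immediate, and the expected load is bounded by a harmonic sum. The same rule with other weights is $O(\log m)$-competitive for any given $\ell_q$ norm, which answers a question of the same authors.

## 1. Introduction

### The model

We use the model of [1]. There are $m\ge2$ machines with private speeds $s_i>0$, which they report at the start. (The case $m=1$ is trivial.) Jobs $j=1,\dots,n$ with private sizes $p_j>0$ then arrive one at a time. The sequence is fixed in advance, but the mechanism knows neither the sequence nor $n$. Each job reports a size, is immediately assigned to a machine, and is charged a fee. Machines are paid at the end.

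The *load* $C_i$ of machine $i$ is the total size of its jobs divided by $s_i$. A machine's utility is its payment minus its load. If job $j$ joins a machine $i$ whose current load is $c_i$, its cost is its completion time $c_i+p_j/s_i$ plus its fee.

A mechanism is *two-sided truthful* if both of the following hold.

- For every job sequence and all reports of the other machines, a machine maximizes its expected utility by reporting its true speed.
- For every realized history, including the current loads, an arriving job minimizes its expected cost by reporting its true size.

As in [1], each side takes the other side's reports as the actual values. Let $C_{\max}=\max_i C_i$, and let $\mathrm{OPT}$ be its minimum over all offline assignments.

**Theorem 1** (the main theorem of [1], with explicit constants). *There is a randomized polynomial-time two-sided truthful online mechanism such that*
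$$\mathbb E[C_{\max}]\le 24\log_2(4m)\cdot\mathrm{OPT}$$
*and, for every $t\ge 0$,*
$$\Pr\big[C_{\max}>(24\log_2(4m)+8t)\,\mathrm{OPT}\big]\le 2^{-t}.$$
*In particular, the ratio is $O(\log m)$ both in expectation and with probability at least $1-1/m^2$.*

### Previous results

Without incentives, constant competitive ratios are known: about $4.311$ with randomization [2] and about $4.857$ deterministically [3]. Archer and Tardos [4] introduced selfish related machines in the offline setting, where a truthful PTAS is now known [5, 6].

In the online setting, Auletta et al. [7] treated two selfish machines. Feldman, Fiat and Roytman [8] obtained a constant ratio when only the jobs are selfish. Li, Li and Wu [9] obtained two-sided truthfulness in special cases.

For general $m$, the $O(\log m)$ bound of Wang, Xu and Zhang [1] is the best I know of, even when only the machines are selfish, and theirs is the only proof I know of. For the objective $\|(C_1,\dots,C_m)\|_q$ they obtain the ratio $O\big(m^{\frac1q(1-\frac1q)}(\log m)^{1+1/q^2}\big)$, and they ask whether $O(\log m)$ is possible.

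### What is new

We keep the outer scheme of [1]. Each job is sent independently to one of a set of fast machines, with probability proportional to rounded speed, and monotonicity is checked job by job. The difference lies in how that set is chosen.

In [1] it is determined by a guess $\Lambda$ of the optimum, maintained by doubling. The guess depends on the reported speeds and on the algorithm's earlier allocations, so one changed report affects the whole run. Most of the work in [1] goes into a stability lemma for $\Lambda$. Its proof compares two runs phase by phase and needs a further lemma and two structural properties. The mechanism also needs two special doubling rules, one for each side of the market.

We replace the guess by the *rank* of the job, which **does not depend on the speeds or on earlier assignments**. Consequently there are no phases, level counters or doubling rules, and no stability lemma is needed. The complete proof of Theorem 1, including payments, is in Sections 2–4 and uses nothing beyond the inequalities of Jensen and Markov.

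Scheduling by rank is in the spirit of ordinal algorithms [10], although those are given the sorted order of the jobs in advance.

Section 5 is not needed for Theorem 1. It uses the same idea to answer the question about $\ell_q$ norms.

## 2. The assignment rule

For $y>0$, let $\hat y=2^{\lceil\log_2 y\rceil}$, so that $y\le\hat y<2y$. For each integer $r\ge1$, let $S_r$ be the sum of the $\min(r,m)$ largest of $\hat s_1,\dots,\hat s_m$, and put
$$M_r=\Big\{i:\ \hat s_i\ge \frac{S_r}{2r}\Big\},\qquad W_r=\sum_{i\in M_r}\hat s_i .$$
The terms of $S_r$ that lie below the threshold $S_r/(2r)$ add up to at most $S_r/2$. Hence
$$W_r\ge S_r/2>0. \tag{1}$$

> **Rule.** When job $j$ arrives, compute its *rank*
> $$r_j=\#\{h\le j:\ \hat p_h\ge\hat p_j\}.$$
> Independently of all earlier random choices, assign it to machine $i\in M_{r_j}$ with probability $x_{ij}=\hat s_i/W_{r_j}$. For all other machines, $x_{ij}=0$.

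Sizes are rounded so that a slowly increasing sequence of jobs does not stay at rank $1$. Speeds are rounded only so that the payments are finite sums.

**Lemma 2 (monotonicity).**

*(a) The probability $x_{ij}$ is nondecreasing in the speed reported by machine $i$.*

*(b) The expected time per unit of size, $\sum_i x_{ij}/s_i$, is nonincreasing in the size reported by job $j$.*

*Proof.* (a) The rank $r=r_j$ does not depend on the speeds. If $\hat s_i$ rises by $\delta$, then $S_r$ rises by an amount in $[0,\delta]$, and hence so does the threshold $S_r/(2r)$. So $i$ does not leave $M_r$, and no other machine enters it. Therefore the share of $i$ in $W_r$ does not fall.

(b) Raising $p_j$ cannot raise $r_j$. The quantity $S_r/r$ is the average of the $r$ largest rounded speeds, padded with zeros if $r>m$, so it is nonincreasing in $r$. Thus the threshold can only rise, which removes the slowest machines from $M_{r_j}$. This deletes the largest values from a weighted average of the numbers $1/s_i$, so the average does not rise. ∎

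## 3. The competitive ratio

Put
$$z_j=\frac{p_j}{2\,\mathrm{OPT}\cdot S_{r_j}},\qquad K=2\ln m+4 .$$

**Lemma 3.** *We have $z_j\le 1/r_j$ for every $j$, and $\sum_j z_j\le K$.*

*Proof.* Let $a_1\ge\dots\ge a_n$ be the job sizes in sorted order. In an optimal schedule the $r$ largest jobs occupy at most $r$ machines. This gives the classical bound (cf. [11])
$$r\,a_r\le a_1+\dots+a_r\le \mathrm{OPT}\cdot S_r. \tag{2}$$

If job $j$ has rank $r$, then at least $r$ jobs have rounded size at least $\hat p_j$. So $\hat p_j\le\hat a_r<2a_r$, and (2) gives $z_j\le1/r$.

Of two jobs with the same rounded size, the later one has strictly larger rank. So the rounded sizes of the jobs of rank $r$ are *distinct* powers of two, each at most $\hat a_r$. Their sum is at most $2\hat a_r<4a_r$. Therefore
$$\sum_j z_j\le 2\sum_{r=1}^n\frac{a_r}{\mathrm{OPT}\cdot S_r}\le 2\Big(\sum_{r=1}^m\frac1r+1\Big)\le K .$$
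In the middle step, each term with $r\le m$ is at most $1/r$ by (2). The terms with $r>m$ all have $S_r=S_m$, so they sum to at most $1$ by (2) with $r=n$. ∎

**Proof of the bounds in Theorem 1.** Let $Y_{ij}=p_j/(8\,\mathrm{OPT}\,s_i)$ if job $j$ is assigned to machine $i$, and $Y_{ij}=0$ otherwise. Write $r=r_j$. If $i\notin M_r$ then $Y_{ij}=0$. If $i\in M_r$, then $s_i>\hat s_i/2$ and $\hat s_i\ge S_r/(2r)$ give
$$Y_{ij}\le z_j\,\frac{S_r}{2\hat s_i}\le z_j\,r\le 1,$$
and (1) gives
$$\mathbb E\,Y_{ij}\le z_j\,\frac{S_r}{2\hat s_i}\cdot\frac{\hat s_i}{W_r}\le z_j .$$

Jobs are assigned independently, and $2^y\le1+y$ on $[0,1]$. Hence
$$\mathbb E\,2^{C_{\max}/(8\,\mathrm{OPT})}\le\sum_i\prod_j\mathbb E\,2^{Y_{ij}}\le m\prod_j(1+z_j)\le m\,e^K=e^4m^3\le(4m)^3 .$$
Jensen's inequality now gives the expectation bound, and Markov's inequality gives the tail bound. ∎

## 4. Payments and running time

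We use the standard one-parameter payments [12, 4], with the adjustment for waiting time from [1]. On both sides, truthfulness comes from the following fact. If $f$ is nonincreasing, then for all $b,\theta>0$, in either order,
$$\int_\theta^b\big(f(t)-f(b)\big)\,dt\ge0. \tag{3}$$

**Machines.** Fix the jobs and the other machines' reports. Let $w(b)=\sum_jp_jx_{ij}$ be the expected work of machine $i$ when it reports speed $1/b$. By Lemma 2(a), $w$ is nonincreasing. It is a step function that jumps only at powers of two.

Let $\sigma=\max_{k\ne i}\hat s_k$. All ranks are at most $n$, so machine $i$ receives no job if $\hat s_i<\sigma/(2n)$, and every job if $\hat s_i>2n\sigma$. Thus $w$ vanishes for large $b$ and is determined by $O(\log(2n))$ evaluations. Pay the machine
$$b\,w(b)+\int_b^\infty w(t)\,dt .$$
If its true speed is $1/\theta$, its expected utility is $(b-\theta)w(b)+\int_b^\infty w(t)\,dt$. Reporting $1/b$ instead of $1/\theta$ therefore loses $\int_\theta^b(w(t)-w(b))\,dt$, which is nonnegative by (3). A truthful machine also has nonnegative expected utility.

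**Jobs.** Fix the history before job $j$, with current loads $c_i$. For a reported size $b$, let
$$u(b)=\sum_i x_{ij}/s_i,\qquad d(b)=\sum_i x_{ij}c_i .$$
By Lemma 2(b), $u$ is nonincreasing. It is a step function that jumps only at the points $\hat p_h$ with $h<j$. Charge the nonnegative fee
$$\Big(\max_i c_i-d(b)\Big)+\int_0^b\big(u(t)-u(b)\big)\,dt .$$
If the true size is $\theta$, the expected completion time is $d(b)+\theta u(b)$. So the expected cost is
$$\max_i c_i+(\theta-b)u(b)+\int_0^b u(t)\,dt.$$
Reporting $b$ instead of $\theta$ adds $\int_\theta^b(u(t)-u(b))\,dt$, which is nonnegative by (3).

Ranks and assignment probabilities are computed by counting, sorting and rational arithmetic. Both payment integrals are sums of polynomially many explicit rational terms. The mechanism therefore runs in polynomial time. This completes the proof of Theorem 1. ∎

## 5. A by-product: $\ell_q$ norms

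In this section $C=(C_1,\dots,C_m)$, and $\mathrm{OPT}$ denotes the minimum of $\|C\|_q$.

**Theorem 4.** *For every $q\in[1,\infty]$ there is a two-sided truthful online mechanism with $\|C\|_q\le O(\log m)\cdot\mathrm{OPT}$, both in expectation and with probability at least $1-1/m^2$. The implied constant does not depend on $q$. For each fixed rational $q$, and for $q=\infty$, the mechanism runs in polynomial time.*

For the tail bound we use one published result.

**Self-bounding inequality** (Boucheron, Lugosi and Massart [13]). *Let $Z\ge0$ be a function of $n$ independent random variables, and let $Z_j$ be a function of all of them except the $j$-th. Suppose that $0\le Z-Z_j\le1$ for all $j$, and that $\sum_j(Z-Z_j)\le Z$. Then $\ln\mathbb E\,e^{\lambda Z}\le(e^\lambda-1)\,\mathbb EZ$ for all real $\lambda$.*

*Proof of Theorem 4.* For $q=1$, send every job to the fastest machine, breaking ties by index. This is optimal and monotone, and the payment formulas of Section 4 apply. For $q>\log_2m$ we have $\|C\|_\infty\le\|C\|_q\le2\|C\|_\infty$, so Theorem 1 suffices. Assume from now on that $1<q\le\log_2m$, and let $\gamma=q/(q-1)$.

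**The mechanism.** As in [1, 14], we weight machines by roughly $s_i^\gamma$. Run the rule of Section 2 with
$$v_i=2^{\lceil\gamma\log_2\hat s_i\rceil}$$
in place of $\hat s_i$ in the definitions of $S_r$, $M_r$, $W_r$ and $x_{ij}$. Note that $s_i\le v_i^{1/\gamma}\le4s_i$.

The weight $v_i$ is a function of $\hat s_i$ that at least doubles when $\hat s_i$ doubles. So (1), Lemma 2 and Section 4 hold with the same proofs. This gives truthfulness and the running time.

**One job.** In an optimal schedule the $r$ largest jobs occupy a set $I$ of at most $r$ machines, with loads $C_i^*$. By Hölder's inequality,
$$a_1+\dots+a_r\le\sum_{i\in I}s_iC_i^*\le\mathrm{OPT}\cdot S_r^{1/\gamma}.$$
Use this in place of (2). The proof of Lemma 3 then shows that
$$z_j=\frac{p_j}{2\,\mathrm{OPT}\cdot S_{r_j}^{1/\gamma}}$$
satisfies $z_j\le1/r_j$ and $\sum_jz_j\le K$.

Let $Y_j=(Y_{ij})_{i\le m}$ be the contribution of job $j$ to the vector $L=C/(16\,\mathrm{OPT})$. It has one nonzero coordinate. For $r=r_j$ and $i\in M_r$,
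$$Y_{ij}\le\frac{p_j}{4\,\mathrm{OPT}\,v_i^{1/\gamma}}\le z_j\Big(\frac{S_r}{2v_i}\Big)^{1/\gamma}.$$
The ratio $S_r/(2v_i)$ is at most $r$, so $\|Y_j\|_q^q\le z_j^q\,r^{q-1}$. By (1) the same ratio is at most $1/x_{ij}$, so $\mathbb EY_{ij}\le z_j\,x_{ij}^{1/q}$. Hence
$$\|Y_j\|_q^q\le z_j\le1,\qquad \|\mathbb EY_j\|_q\le z_j. \tag{4}$$
In particular, $\|\mathbb EL\|_q\le K$.

**Expectation.** This step is a standard Rosenthal-type moment estimate. For $y,c\ge0$ we have $y+c\le\max(qy,\gamma c)$, because $1/q+1/\gamma=1$. Also $\gamma^{q-1}\le e$. Thus
$$(y+c)^{q-1}\le(qy)^{q-1}+e\,c^{q-1}.$$
Apply this with $y=Y_{ij}$ and $c=L_i-Y_{ij}$, noting that $c$ is independent of $Y_{ij}$ and is at most $L_i$. For $N=(\mathbb E\|L\|_q^q)^{1/q}$ we obtain
$$N^q=\sum_{i,j}\mathbb E\big[Y_{ij}L_i^{q-1}\big]\le q^{q-1}\sum_j\mathbb E\|Y_j\|_q^q+e\sum_i\mathbb E[L_i]\,\mathbb E\big[L_i^{q-1}\big].$$
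By the inequalities of Hölder and Jensen, the last sum is at most $\|\mathbb EL\|_q\,N^{q-1}$. So (4) gives
$$N^q\le K\big(q^{q-1}+eN^{q-1}\big).$$
Hence $N\le q$ or $N\le(1+e)K$. Since $q\le\log_2m\le K$, in both cases $\mathbb E\|L\|_q\le N\le4K$. That is, $\mathbb E\|C\|_q\le64K\cdot\mathrm{OPT}$.

**Tail.** Let $Z=\|L\|_q$ and $Z_j=\|L-Y_j\|_q$. For each outcome, choose a vector $g\ge0$ with $\|g\|_\gamma=1$ and $\langle g,L\rangle=Z$. By (4),
$$0\le Z-Z_j\le\langle g,Y_j\rangle\le1,$$
and so $\sum_j(Z-Z_j)\le\langle g,L\rangle=Z$. The self-bounding inequality with $\lambda=\ln2$ gives $\mathbb E\,2^Z\le e^{4K}\le2^{6K}$. By Markov's inequality,
$$\Pr\big[\|C\|_q>16(6K+t)\,\mathrm{OPT}\big]\le2^{-t}.$$
Take $t=2\log_2m$. ∎

The question from [1] of whether a constant ratio is achievable for makespan is not settled here.
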